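\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ball}{\mathbf{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Constantly many spanning trees cover a graph of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every edge-weighted graph of treewidth at most $w$ has a \emph{spanning} tree cover whose size and stretch depend only on $w$. The published constant-stretch constructions for this class, starting with that of Gupta, Kumar, and Rastogi~\cite{GKR04}, all have a factor of $\log n$ in the number of trees. Like the non-spanning construction of Le, Pham, Than, and Tran~\cite{LPTT26}, ours uses colorable sparse covers and reuses the same trees at every scale. To stay inside the graph, we perform a sequence of contractions along which the stretch does not accumulate.
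\end{abstract}

\section{Introduction}

Let $G$ be a connected edge-weighted graph with $n$ vertices. A \emph{spanning tree cover} of $G$ with \emph{stretch} $t$ is a set of spanning trees of $G$ such that any two vertices $u,v$ are at distance at most $t\cdot d_G(u,v)$ in at least one of the trees. Its \emph{size} is the number of trees. In a \emph{non-spanning} tree cover, the trees may use new vertices and edges, provided that they do not shrink distances.

The distinction matters whenever an application needs a path rather than an estimate of its length. Routing schemes and path-reporting distance oracles can use only the edges of $G$, and their cost grows with the number of trees~\cite{GKR04,CCL+25,ES25,ES26}. One would therefore like both the size and the stretch to be independent of $n$.

\paragraph{Non-spanning covers.} Without the spanning requirement, this goal has been reached for doubling metrics and minor-free graphs~\cite{BFN22}. For bounded treewidth, Chang et al.~\cite{CCL+23} obtained constant size with stretch $1+\epsilon$. Recently, Le, Pham, Than, and Tran~\cite{LPTT26} showed that constant stretch needs only two trees for bounded treewidth, and only three for minor-free graphs. They turn Liu's bound on the Assouad--Nagata dimension~\cite{Liu25} into a colorable sparse cover at each scale, and then merge the clusters of one color, over all scales, into a single tree.

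\paragraph{Spanning covers.} For treewidth $w$, Gupta, Kumar, and Rastogi~\cite{GKR04} gave an exact spanning tree cover of size $O(w\log n)$; see also~\cite{DYL06}. Elkin and Shabat traded stretch for size. For every integer $t\ge1$ they obtained stretch $O(t\log\log w)$ with $O(tw^{1/t}\log n)$ trees~\cite{ES25}, and then stretch $4t-2$ with $O(tw^{1/t}\log^2 n)$ trees~\cite{ES26}. They also showed that colorable sparse covers of strong diameter yield spanning tree covers, again at the cost of a factor of $\log n$~\cite{ES26}. Covers of constant size are known for doubling graphs~\cite{CCL+25} and for unweighted minor-free graphs of bounded diameter~\cite{CCL+23}. Neither class contains all graphs of bounded treewidth. On the negative side, no constant number of spanning trees gives constant \emph{additive} error, even in outerplanar graphs~\cite{CDKX25}. These results leave the following question.

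\begin{question}\label{q:main}
Do graphs of bounded treewidth have spanning tree covers of constant size and constant stretch?
\end{question}

A hierarchical partition does not answer this question, even if its clusters are connected. A route through a cluster crosses many subclusters and may pay the diameter of each one, so a constant factor is lost at every level. In doubling graphs, Chang et al.~\cite{CCL+25} avoid this loss by preserving a bounded number of paths in each cluster. In a graph of bounded treewidth, a cluster can have unboundedly many exits that all need short routes. We show that the answer is nevertheless positive.

\begin{theorem}\label{thm:main}
Every connected edge-weighted graph $G$ of treewidth at most $w$ has a spanning tree cover of size $2^{O(w\log w)}$ and stretch $t_w=2^{2^{O(w)}}$. Moreover, for every nonempty vertex set $A$, the cover contains a single tree in which $A$ has diameter at most $t_w\cdot\diam_G(A)$.
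\end{theorem}

By the grid theorem, this applies to every class that excludes a fixed planar graph as a minor. Taking $A$ to be a ball shows that the cover is \emph{almost-Ramsey} in the sense of~\cite{ES26}. Applying the theorem to a light spanner of $G$~\cite{BLW17}, as is done for doubling graphs in~\cite{CCL+25}, also makes every tree weigh $O_w(1)$ times a minimum spanning tree. We do not obtain stretch $1+\epsilon$ or the optimal number of trees, and the proof does not extend to graphs of unbounded treewidth.

The proof fixes a root $s$ and a tree decomposition. Call the intersection of two adjacent bags \emph{thin} if its diameter is tiny compared with its distance from $s$. We grow a subgraph $\Gamma$ from $s$ along the decomposition and stop at the thin intersections. An intersection that is not thin does not fit in a small cluster. Small clusters of $\Gamma$ therefore have decompositions with smaller intersections, and we cover them by induction. Colorable sparse covers assemble these local trees into a cover of $\Gamma$. This multiplies the number of trees, but it happens at only $w+1$ levels of induction. We then contract $\Gamma$ and repeat, an unbounded number of times, extending the \emph{same} trees each time. Each remaining component is attached to $\Gamma$ along a thin set. A route that leaves it by the wrong exit loses little compared with the distance it must still travel inside $\Gamma$, and so the losses do not compound.

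Besides using colorable sparse covers, as in~\cite{LPTT26}, we borrow three ideas. Induction on the size of the intersections is how the dimension of bounded-treewidth graphs is bounded in~\cite{BBE+24,Liu25}. Serving the pairs near a subgraph by routing them onto it goes back to~\cite{GKR04}. Reserving paths in a part of the graph before recursing on it is the approach of~\cite{CCL+25}.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. Graphs are finite, have positive edge weights, and may have parallel edges. For a vertex set $A$, let $\diam_G(A)=\max_{u,v\in A}d_G(u,v)$, and let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$. We call $A$ \emph{connected} if $G[A]$ is connected; its \emph{strong diameter} is then $\diam(G[A])$. The ball $\ball_G[x,r]$ consists of the vertices within distance $r$ of $x$. For a connected set $U$, the graph $G/U$ is obtained by identifying $U$ to one vertex and deleting loops. All other edges keep their weights.

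Our induction needs the following strengthening of a spanning tree cover.

\begin{definition}[Rooted Cover]
Let $G$ be connected, $s\in V(G)$, and $K\ge1$. A \emph{$(k,K)$-rooted cover} of $(G,s)$ is a list $T_1,\dots,T_k$ of spanning trees of $G$, with repetitions allowed, that has two properties.
\begin{itemize}
\item \textbf{Depth.} For all $j\in[k]$ and $x\in V(G)$, we have $d_{T_j}(x,s)\le K\cdot d_G(x,s)$.
\item \textbf{Covering.} For every nonempty $A\subseteq V(G)$, some $j\in[k]$ has $\diam_{T_j}(A)\le K\cdot\diam_G(A)$.
\end{itemize}
We say that $G$ \emph{has $(k,K)$-rooted covers} if $(G,s)$ has one for every $s$.
\end{definition}

The \emph{adhesion set} of an edge in a tree decomposition is the intersection of the bags at its ends. We fix $h=w+2$ throughout, so graphs of treewidth at most $w$ are $K_h$-minor-free.

\begin{definition}[The Class $\cG(a,b)$]
The class $\cG(a,b)$ consists of the connected $K_h$-minor-free graphs that have a tree decomposition in which the tree has maximum degree at most $3$, every bag is nonempty and has at most $b$ vertices, and every adhesion set has at most $a$ vertices.
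\end{definition}

By duplicating bags, every connected graph of treewidth at most $w$ belongs to $\cG(w+1,w+1)$. Adhesion sets in such a decomposition are nonempty because the graph is connected. The class $\cG(a,b)$ is closed under contracting a connected set $U$. Indeed, replace the vertices of $U$ by the new vertex in every bag. If $U$ meets two adjacent bags, then it meets their intersection, so no adhesion set grows.

The sparse covers in~\cite{LPTT26} bound distances in the ambient metric. We need clusters that contain their own short paths. The following version, due to Filtser, builds on a line of work that includes~\cite{KPR93,AGMW10}.

\begin{lemma}[Theorem 1 in~\cite{Fil25}]\label{lm:sparse}
There are an integer $q=O(h^2)$ and a real $c=O(h)$, $c\ge1$, with the following property. For every connected $K_h$-minor-free graph $G$ and every $r>0$, there are $q$ partitions of $V(G)$ into connected sets of strong diameter at most $cr$ such that every ball $\ball_G[x,r]$ is contained in a set of one of the partitions.
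\end{lemma}

The symbols $q$ and $c$ keep this meaning below.

\section{Spanning Tree Cover Construction}

We prove Theorem~\ref{thm:main} by induction on the size of the adhesion sets. The inductive step is as follows.

\begin{theorem}\label{thm:step}
Let $a\ge1$. If every graph in $\cG(a-1,b+3a)$ has $(k,K)$-rooted covers, then every graph in $\cG(a,b)$ has $\bigl(6qk,\ 200\,(2^{4a+18}c^2K)^5\bigr)$-rooted covers.
\end{theorem}

We first show that it is enough to cover a suitable subgraph around the root. We then build this subgraph and its trees.

\begin{definition}[Scaffold]
Let $K\ge1$. A \emph{$(k,K)$-scaffold} of $(G,s)$ is a connected subgraph $\Gamma$ containing $s$ and at least one other vertex, together with spanning trees $T_1,\dots,T_k$ of $\Gamma$, such that:
\begin{enumerate}
\item[(S1)] For all $j\in[k]$ and $x\in V(\Gamma)$, we have $d_{T_j}(x,s)\le K\cdot d_G(x,s)$.
\item[(S2)] For every nonempty $A\subseteq V(\Gamma)$, some $j\in[k]$ has $\diam_{T_j}(A)\le K\cdot\diam_G(A)$.
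\item[(S3)] For every component $H$ of $G-V(\Gamma)$, we have $s\notin N(H)$ and $\diam_G(N(H))\le d_G(N(H),s)$. Moreover, for some $j\in[k]$, the set $N(H)$ lies in one component of $T_j-s$.
\end{enumerate}
\end{definition}

\begin{lemma}[Scaffolds Imply Rooted Covers]\label{lm:glue}
Let $\cG$ be a class of connected graphs that is closed under contracting connected sets. Suppose that $(G,s)$ has a $(k,K)$-scaffold for every $G\in\cG$ with at least two vertices and every $s\in V(G)$. Then every graph in $\cG$ has $(k,200K^5)$-rooted covers.
\end{lemma}

\begin{proof}
Fix $G\in\cG$ and $s$, and let $U_0=\{s\}$. As long as $U_i\ne V(G)$, let $G_i=G/U_i$, and let $s_i$ be its contracted vertex. Take a scaffold $\Gamma_i$ of $(G_i,s_i)$ with trees $T^i_1,\dots,T^i_k$, and put
\[
U_{i+1}=U_i\cup\bigl(V(\Gamma_i)\setminus\{s_i\}\bigr).
\]
We view edges of $G_i$ as edges of $G$. By induction, the edges of $T^0_j,\dots,T^i_j$ form a spanning tree of $G[U_{i+1}]$. In particular $U_{i+1}$ is connected, and the process continues until all vertices are reached. Let $T_j$ be the resulting spanning tree of $G$. A path of $T^i_j$ that avoids $s_i$ is also a path of $T_j$.

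Write $f_i(x)=d_G(x,U_i)$, which is the distance from $x$ to $s_i$ in $G_i$. Let $\ell_{i,j}(x)$ be the length of the path in $T_j$ from $x$ towards $s$, stopped at its first vertex in $U_i$.

Consider a component $H$ of $G-U_{i+1}$. It is also a component of $G_i-V(\Gamma_i)$. By (S3), it has no neighbor in $U_i$, so $N(H)$ is the same set in both graphs. With $m_H=\min_{y\in N(H)}f_i(y)$, property (S3) gives
\begin{equation}\label{eq:boundary}
m_H\le f_i(y)\le 2m_H\qquad\text{for all }y\in N(H).
\end{equation}

\paragraph{Depth.} We claim that, for all $i$, $j$, and $x$,
\begin{equation}\label{eq:depth}
\ell_{i,j}(x)\le 2K f_i(x).
\end{equation}
We use downward induction on $i$; the claim is trivial when $U_i=V(G)$. For $x\in U_{i+1}$, property (S1) gives the stronger bound $\ell_{i,j}(x)\le Kf_i(x)$. Otherwise $x$ lies in a component $H$ of $G-U_{i+1}$. Every path from $x$ to $U_i$ passes through $N(H)$, so $f_i(x)\ge f_{i+1}(x)+m_H$. The path in $T_j$ first meets $U_{i+1}$ at some $y\in N(H)$. By induction and \eqref{eq:boundary},
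\[
\ell_{i,j}(x)=\ell_{i+1,j}(x)+\ell_{i,j}(y)\le 2Kf_{i+1}(x)+2Km_H\le 2Kf_i(x).
\]
This proves \eqref{eq:depth}. The case $i=0$ is the depth property.

\paragraph{Covering.} Let $A$ have diameter $r>0$ in $G$, fix $x\in A$, and put $L=18K^3r$. For any index $i$, inequality \eqref{eq:depth} shows that
\begin{equation}\label{eq:landing}
f_i(x)\le 8K^2r\quad\Longrightarrow\quad \ell_{i,j}(y)\le 2K(8K^2+1)r\le L\ \text{ for all }y\in A,\ j\in[k].
\end{equation}
If $f_0(x)\le 8K^2r$, then $A$ has diameter at most $2L$ in every tree. Otherwise, let $i$ be the largest index with $f_i(x)>8K^2r$. There are two cases.

\emph{Case 1: $A$ is not contained in one component of $G-U_{i+1}$.} Then $f_{i+1}(y)\le r$ for every $y\in A$. By \eqref{eq:depth}, in every tree $T_j$, each vertex of $A$ is within distance $2Kr$ of the set
\[
A'=\{v\in U_{i+1}: d_G(v,A)\le 2Kr\}.
\]
Every $v\in A'$ has $f_i(v)>(8K^2-1-2K)r\ge 5K^2r$. Thus $A'\subseteq V(\Gamma_i)\setminus\{s_i\}$. Since $\diam_{G_i}(A')\le\diam_G(A')\le 5Kr$, property (S2) gives an index $j$ with $\diam_{T^i_j}(A')\le 5K^2r$. The paths of $T^i_j$ between vertices of $A'$ are too short to reach $s_i$, so they belong to $T_j$. Hence $\diam_{T_j}(A)\le 4Kr+5K^2r$.

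\emph{Case 2: $A$ is contained in a component $H$ of $G-U_{i+1}$.} By \eqref{eq:landing} for the index $i+1$, in every tree $T_j$, each vertex of $A$ is within distance $L$ of the set
\[
A'=\{v\in N(H): d_G(v,A)\le L\}.
\]
This set has diameter at most $r'=37K^3r$ in $G$, and hence in $G_i$. If $m_H>Kr'$, then (S2) gives an index $j$ with $\diam_{T^i_j}(A')\le Kr'$, and again the paths within $A'$ are too short to reach $s_i$. If $m_H\le Kr'$, take the index $j$ from (S3). The path of $T^i_j$ between two vertices of $A'$ avoids $s_i$. Its length is at most the sum of the depths of its ends, which is at most $4Km_H\le 4K^2r'$ by (S1) and \eqref{eq:boundary}. Either way,
\[
\diam_{T_j}(A)\le 2L+4K^2r'\le 200K^5r.\qedhere
\]
\end{proof}

Next we use colorable sparse covers to extend trees on small clusters to spanning trees of small depth. We give every cluster an exit through the inner boundary of its annulus. A route to the root then visits at most one cluster per annulus.

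\begin{lemma}[Sparse Covers with Gates]\label{lm:gates}
Let $G$ be connected and $K_h$-minor-free, let $s\in V(G)$, and let $0<\theta\le1$. There are families $\cA_1,\dots,\cA_{2q}$, each consisting of pairwise disjoint connected subsets of $V(G)\setminus\{s\}$, called clusters, and a vertex $g_C$ in each cluster $C$, such that:
\begin{enumerate}
\item \textbf{Bounded Diameter.} Every cluster $C$ has $\diam(G[C])\le 3c\theta\cdot d_G(C,s)$.
\item \textbf{Padding.} If $x\ne s$ and $0\le r\le\theta\cdot d_G(x,s)/4$, then some cluster contains $\ball_G[x,r]$.
\item \textbf{Extension.} Let $K\ge1$ and $p\in[2q]$. For each $C\in\cA_p$, let $\tau_C$ be a spanning tree of $G[C]$ in which every vertex is within distance $K\cdot\diam(G[C])$ of $g_C$. Then some spanning tree $T$ of $G$ contains all these trees and has $d_T(x,s)\le 13cK\cdot d_G(x,s)$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
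Write $f(x)=d_G(x,s)$. Fix a shortest-path tree rooted at $s$, and let $\pi(v)$ be the parent of $v$. For $i\in\mathbb{Z}$, put $t_i=(1+\theta)^i$ and
\[
R_i=\{v: t_i<f(v)\le t_{i+2}\}.
\]
Note that $t_{i+2}-t_i\le 3\theta t_i$. A vertex $g\in R_i$ is a \emph{gate} of $R_i$ if $f(\pi(g))\le t_i$.

Apply Lemma~\ref{lm:sparse} with radius $3\theta t_i$ to each component of $G[R_i]$. Keep only the sets that contain a gate of $R_i$, and choose one such gate $g_C$ in each kept set $C$. Two clusters go in the same family if they come from partitions with the same number in $[q]$ and from annuli whose indices have the same parity. Annuli of the same parity are disjoint, so the clusters of a family are disjoint. A cluster from $R_i$ has strong diameter at most $3c\theta t_i$, which gives the first property.

\paragraph{Padding.} Choose $i$ with $t_i<f(x)-r\le t_{i+1}$. Then $t_{i+1}\ge 3f(x)/4$, so $2r\le\theta t_{i+1}$ and $f(x)+r\le t_{i+2}$. Thus $\ball_G[x,r]\subseteq R_i$, and $r\le 3\theta t_i$. Following parents from $x$ leads, inside $R_i$, to a gate within distance $3\theta t_i$. The ball of radius $3\theta t_i$ around $x$ in $G[R_i]$ therefore contains both $\ball_G[x,r]$ and a gate. The set that contains this ball was kept.

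\paragraph{Extension.} Let $T$ consist of the trees $\tau_C$, the edges from $g_C$ to $\pi(g_C)$ for $C\in\cA_p$, and the edges from $v$ to $\pi(v)$ for all $v\ne s$ outside the clusters of $\cA_p$. These are $|V(G)|-1$ edges.

Walk from $x$ as follows. Outside the clusters, move to the parent. Inside a cluster $C$, move along $\tau_C$ to $g_C$ and then to $\pi(g_C)$. After leaving a cluster from $R_i$, the walk is at a vertex with $f\le t_i$. The next cluster that it meets thus comes from an annulus of index at most $i-2$. So the walk ends at $s$, and $T$ is a spanning tree.

The clusters visited come from distinct annuli $R_i$, all with $t_i<f(x)$. Their strong diameters sum to at most
\[
3c\theta\sum_{i:\,t_i<f(x)}t_i\le 3c\theta\cdot\frac{1+\theta}{\theta}\,f(x)\le 6cf(x).
\]
The walk spends at most $6cKf(x)$ inside clusters, and these parts increase $f$ by at most $6cf(x)$ in total. Every other edge decreases $f$ by exactly its weight, so those edges have total weight at most $(1+6c)f(x)$. The length of the walk is at most $13cKf(x)$.
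\end{proof}

\begin{lemma}[Local Covers Imply a Global Cover]\label{lm:local}
Let $G$ be connected and $K_h$-minor-free, let $s\in V(G)$, and let $0<\eta\le1$. Suppose that $G[C]$ has $(k,K)$-rooted covers for every connected $C\subseteq V(G)\setminus\{s\}$ with $\diam(G[C])\le\eta\cdot d_G(C,s)$. Then $(G,s)$ has a $(2qk,\,400c^2K/\eta)$-rooted cover.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:gates} with $\theta=\eta/(3c)$, and take a $(k,K)$-rooted cover of $(G[C],g_C)$ for every cluster $C$. For each $p\in[2q]$ and $j\in[k]$, extend the $j$-th trees of the clusters in $\cA_p$ to a spanning tree of $G$. These $2qk$ trees have the depth property with constant $13cK$.

Let $A$ have diameter $r>0$, and fix $x\in A$. If $r\le\theta\cdot d_G(x,s)/4$, then some cluster $C$ contains $\ball_G[x,r]$, so $\diam_{G[C]}(A)\le2r$. One of the trees of $C$ gives $A$ diameter at most $2Kr$. Otherwise, every vertex of $A$ is within distance $5r/\theta$ of $s$. By the depth property, $A$ then has diameter at most $130cKr/\theta=390c^2Kr/\eta$ in every tree.
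\end{proof}

Our scaffold will contain paths through the parts of the graph that it does not otherwise enter. The next two lemmas handle these paths. In a \emph{subdivision}, each edge $e$ is replaced by a path $P_e$ of the same total weight.

\begin{lemma}[Subdivision]\label{lm:subdiv}
Let $G$ be a subdivision of $G^\circ$, and let $s\in V(G^\circ)$. If $(G^\circ,s)$ has a $(k,K)$-rooted cover, then $(G,s)$ has a $(2k,25K)$-rooted cover.
\end{lemma}

\begin{proof}
Let $V^\circ=V(G^\circ)$, and orient each path $P_e$ arbitrarily. For every tree $T_j$ of the given cover and every $\lambda\in\{1/3,2/3\}$, form a spanning tree $T_{j,\lambda}$ of $G$ as follows. For each edge $e\notin T_j$, delete one edge of $P_e$ that contains the point at fraction $\lambda$ of the length of $P_e$. Distances between vertices of $V^\circ$ are the same in $T_{j,\lambda}$ as in $T_j$.

Each of the two remaining parts of a cut path $P_e$ has at most two thirds of its length. Therefore every vertex $y$ satisfies
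\begin{equation}\label{eq:subdiv}
d_{T_{j,\lambda}}(y,V^\circ)\le 2d_G(y,V^\circ).
\end{equation}
Since $s\in V^\circ$, this gives $d_{T_{j,\lambda}}(y,s)\le(2+3K)\,d_G(y,s)$, and the depth property holds.

Let $A$ have diameter $r>0$. Suppose first that every vertex of $A$ is within distance $3r$ of $V^\circ$. By \eqref{eq:subdiv}, in every new tree, each vertex of $A$ is within distance $6r$ of
\[
A'=\{v\in V^\circ:d_G(v,A)\le6r\}.
\]
This set has diameter at most $13r$. For the index $j$ that covers $A'$, the diameter of $A$ in $T_{j,\lambda}$ is at most $12r+13Kr\le25Kr$.

Otherwise, some $y\in A$ lies on a path $P_e$, at distance more than $3r$ from both ends. Then $P_e$ is longer than $6r$, and $A$ lies in a subpath of $P_e$ of length at most $2r$. This subpath contains at most one of the two cut points. For the other value of $\lambda$, it is contained in $T_{1,\lambda}$.
\end{proof}

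The following tree is the one built by the greedy online Steiner tree algorithm~\cite{IW91}. We need it to preserve distances between all of its vertices, including those that are not terminals.

\begin{lemma}[Greedy Steiner Tree]\label{lm:greedy}
Let $x_1,\dots,x_m$ be vertices of a connected graph $F$. Let $Z_1$ be the single vertex $x_1$, and obtain $Z_i$ from $Z_{i-1}$ by adding a shortest path from $x_i$ to $V(Z_{i-1})$. Then $Z_m$ is a tree, and $d_{Z_m}(y,z)\le(2^m-1)\,d_F(y,z)$ for all $y,z\in V(Z_m)$.
\end{lemma}

\begin{proof}
Use induction on $m$. The last path meets $Z_{m-1}$ only at its end $u$, so $Z_m$ is a tree. It suffices to consider $y$ on this path and $z\in V(Z_{m-1})$. The vertex $u$ is a nearest vertex of $Z_{m-1}$ to $y$, so $d_F(y,u)\le d_F(y,z)$ and $d_F(u,z)\le2d_F(y,z)$. Thus $d_{Z_m}(y,z)\le\bigl(1+2(2^{m-1}-1)\bigr)d_F(y,z)$.
\end{proof}

We call the ends $u$ of the added paths the \emph{feet} of the tree. We can now construct the subgraph that underlies the scaffold.

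\begin{lemma}[Stopping at Thin Adhesion Sets]\label{lm:core}
Let $a\ge1$, let $G\in\cG(a,b)$ have at least two vertices, and let $s\in V(G)$. There is a connected subgraph $\Gamma$, containing $s$ and at least one other vertex, with the following properties.
\begin{enumerate}
\item \textbf{Distances.} For all $y,z\in V(\Gamma)$, we have $d_\Gamma(y,z)\le2^ad_G(y,z)$.
\item \textbf{Thin Boundaries.} Every component $H$ of $G-V(\Gamma)$ has $s\notin N(H)$ and
\[
\diam_G(N(H))\le2^{-a-2}\,d_G(N(H),s).
\]
\item \textbf{Smaller Adhesion.} The graph $\Gamma$ is a subdivision of a graph $\Gamma^\circ$ containing $s$, such that $\Gamma^\circ[C]\in\cG(a-1,b+3a)$ for every connected $C\subseteq V(\Gamma^\circ)\setminus\{s\}$ with
\[
\diam(\Gamma^\circ[C])\le2^{-3a-4}\,d_{\Gamma^\circ}(C,s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a tree decomposition witnessing $G\in\cG(a,b)$, and root it at a node whose bag contains $s$. For an edge $e$ of the decomposition tree, let $X_e$ be its adhesion set and put $\omega_e=\diam_G(X_e)$. Call $e$ \emph{thin} if
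\[
s\notin X_e\qquad\text{and}\qquad\omega_e\le2^{-2a-4}\,d_G(X_e,s).
\]
Let $D$ be the subtree of nodes reachable from the root without using a thin edge, and let $U$ be the union of their bags. Every node whose bag contains $s$ is in $D$. Hence $U$ contains $s$ and all of its neighbors.

Let $E^*$ be the set of edges of the decomposition tree that leave $D$; all of them are thin. For $e\in E^*$, let $Y_e$ be the set of vertices that occur in bags below $e$ and are not in $X_e$. The sets $Y_e$ are pairwise disjoint, their union is $V(G)\setminus U$, and $N(Y_e)\subseteq X_e\subseteq U$.

For $e\in E^*$, form $F_e$ from $G[Y_e\cup X_e]$ by adding a \emph{virtual} edge of weight $W_e=2^a\omega_e$ between every two distinct vertices of $X_e$. The graph $F_e$ is connected, and distances in $F_e$ are at least those in $G$. Let $Z_e$ be the tree given by Lemma~\ref{lm:greedy} in $F_e$ for the terminals $X_e$. Define $\Gamma$ as the union of $G[U]$ and all trees $Z_e$, with the virtual edges removed.

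\paragraph{Distances.} First let $y,z\in U$. Cut a shortest $y$--$z$ path of $G$ at its vertices in $U$. Each part is an edge of $G[U]$ or passes through some $Y_e$ between two distinct vertices of $X_e$. A part of the second kind is a shortest path, so its length $\ell$ is at most $\omega_e$. The tree $Z_e$ joins its ends by a path of length at most $(2^a-1)\ell<W_e$. That path uses no virtual edge, so it lies in $\Gamma$. This proves the bound for $y,z\in U$.

In particular, the ends of each virtual edge of $Z_e$ are at distance at most $2^a\omega_e=W_e$ in $\Gamma$. Consequently,
\begin{equation}\label{eq:gadget}
d_\Gamma(y,z)\le d_{Z_e}(y,z)\le2^ad_{F_e}(y,z)\qquad\text{for all }y,z\in V(Z_e).
\end{equation}
Now let $y,z\in V(\Gamma)$ be arbitrary, and again cut a shortest path at its vertices in $U$. Each part is an edge of $G[U]$, or a path in some $F_e$ with both ends in $V(Z_e)$. Applying \eqref{eq:gadget} to the latter parts proves the bound. It also shows that $\Gamma$ is connected.

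\paragraph{Thin Boundaries.} A component $H$ of $G-V(\Gamma)$ lies in some $Y_e$, and $N(H)\subseteq V(Z_e)$. Because of the virtual edges, each path added to $Z_e$ has length at most $W_e$. Every vertex of $Z_e$ is therefore within distance $W_e$ of $X_e$, and
\[
\diam_G(N(H))\le\omega_e+2W_e\le2^{a+2}\omega_e\le2^{-a-2}\,d_G(X_e,s).
\]
Since $s\notin X_e\cup Y_e$ and $N(Y_e)\subseteq X_e$, we have $s\notin N(H)$ and $d_G(X_e,s)\le d_G(N(H),s)$.

\paragraph{Smaller Adhesion.} A vertex of $V(Z_e)\cap Y_e$ that is not a foot has degree $2$ in $\Gamma$. Suppress all such vertices, for all $e\in E^*$, to obtain $\Gamma^\circ$. No loop arises because each $Z_e$ is a tree. The graph $\Gamma^\circ$ is a minor of $G$, so it is $K_h$-minor-free.

For each $e\in E^*$, add the feet of $Z_e$ that lie in $Y_e$ to the bag at the upper end of $e$. This turns $D$ into a tree decomposition of $\Gamma^\circ$. Indeed, an edge coming from $Z_e$ joins two vertices that are feet of $Z_e$ or lie in $X_e$. An edge of $G[U]$ lies in some original bag, and if that bag is below $e\in E^*$, then both of its ends are in $X_e$. A node has at most three incident edges and each $Z_e$ has fewer than $a$ feet, so the new bags have size at most $b+3a$. The adhesion sets within $D$ are unchanged.

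Let $C$ be as in the statement. Suppose that $X_e\subseteq C$ for some edge $e$ of $D$. Then $s\notin X_e$, and the first property gives
\[
\omega_e\le\diam(\Gamma^\circ[C])\le2^{-3a-4}\,d_\Gamma(X_e,s)\le2^{-2a-4}\,d_G(X_e,s).
\]
So $e$ is thin, contrary to the definition of $D$. Hence $|X_e\cap C|\le a-1$ for every edge $e$ of $D$. Since $C$ is connected, the nodes whose bags meet $C$ form a subtree of $D$. Intersecting these bags with $C$ shows that $\Gamma^\circ[C]\in\cG(a-1,b+3a)$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
By Lemma~\ref{lm:glue}, it suffices to give a $(6qk,\,2^{4a+18}c^2K)$-scaffold of $(G,s)$ for every $G\in\cG(a,b)$ with at least two vertices and every $s$. Take $\Gamma$ and $\Gamma^\circ$ from Lemma~\ref{lm:core}. We use two groups of spanning trees of $\Gamma$.

By the hypothesis of the theorem and the third property in Lemma~\ref{lm:core}, we may apply Lemma~\ref{lm:local} to $(\Gamma^\circ,s)$ with $\eta=2^{-3a-4}$. Lemma~\ref{lm:subdiv} then gives a rooted cover of $(\Gamma,s)$ with $4qk$ trees and constant
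\[
25\cdot400c^2K\cdot2^{3a+4}\le2^{3a+18}c^2K.
\]
These trees form the first group. As $d_\Gamma\le2^ad_G$ on $V(\Gamma)$, they satisfy (S1) and (S2) with constant $2^{4a+18}c^2K$.

For the second group, apply Lemma~\ref{lm:gates} to $(\Gamma,s)$ with $\theta=1$. In each cluster $C$, take a shortest-path tree of $\Gamma[C]$ rooted at $g_C$, and extend each of the $2q$ families to a spanning tree of $\Gamma$. These trees satisfy (S1) with constant $13c\cdot2^a$.

Let $H$ be a component of $G-V(\Gamma)$. The first sentence of (S3) follows from the second property in Lemma~\ref{lm:core}. For any $x\in N(H)$, we also have
\[
\diam_\Gamma(N(H))\le2^a\cdot2^{-a-2}\,d_G(N(H),s)\le d_\Gamma(x,s)/4.
\]
By padding, $N(H)$ lies in a cluster of the second group. This cluster avoids $s$ and is connected in the tree of its family, which proves the rest of (S3). There are $4qk+2q\le6qk$ trees in total, and we repeat trees if necessary.
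\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $b_{w+1}=w+1$ and $b_{a-1}=b_a+3a$ for $a=w+1,\dots,1$. Then $b_0=O(w^2)$ and $G\in\cG(w+1,b_{w+1})$.

A graph in $\cG(0,b_0)$ has a decomposition with a single bag, so it has at most $b_0$ vertices. A minimum spanning tree joins the ends of any edge by fewer than $b_0$ edges, none heavier than that edge. Hence such graphs have $(1,b_0)$-rooted covers.

By Theorem~\ref{thm:step}, every graph in $\cG(a,b_a)$ has $\bigl((6q)^a,K_a\bigr)$-rooted covers, where $K_0=b_0$ and $K_a=200\,(2^{4a+18}c^2K_{a-1})^5$. Since $q=O(w^2)$, we have $(6q)^{w+1}=2^{O(w\log w)}$. Since $\log K_a\le5\log K_{a-1}+O(w)$, we have $K_{w+1}=2^{2^{O(w)}}$. The covering property is the second assertion of the theorem, and taking $|A|=2$ gives the stretch.
\end{proof}

\section*{AI Disclosure}

An AI system developed the proofs and wrote this note.

\end{document}
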